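\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Berry's Phase Induced Vortex Ground States\\
beyond the Adiabatic and Mean-Field Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A magnetic field that winds around a trap has been predicted to turn
the ground state of a Bose gas into a vortex. The existing arguments
rely on adiabatic spin following or on numerical mean-field solutions.
We prove the effect for the full many-body Hamiltonian. For every
integer spin, atom number, and bounded spin-independent interaction,
the ground state in a planar, noncollinear field is unique, and its
winding number is fixed by the topological index of the field. The same
is true of its most occupied orbital. The field may be arbitrarily weak,
and the trap needs neither a plug nor any symmetry. We extend the result
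to the Gross-Pitaevskii theory of antiferromagnetic gases such as sodium
and show that condensation into the vortex is complete in the mean-field
limit. For ring traps with a bias field we derive an explicit,
asymptotically sharp criterion for the ground-state angular momentum,
again without the adiabatic approximation.
\end{abstract}

\maketitle

Geometric phases \cite{Berry} have become a standard means of putting
vorticity into dilute Bose gases. An atom whose spin follows an
inhomogeneous magnetic field moves as if it were charged
\cite{HoShenoy}. This has been used to imprint vortices by ramping a
bias field \cite{Leanhardt}, and an optical version of the effect has
produced ground states that carry vortices \cite{Chen}. Little is known
exactly about such ground states, however. The no-node theorem, on which
most exact statements about bosons rest, does not apply in its usual
form once the Zeeman coupling is complex.

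Olshanii and Naraschewski \cite{ON} proposed that a gas can condense
directly into such a vortex. For a plugged trap without bias field they
found the angular momentum
\begin{equation}
{\cal L}_z=-\tilde m\,\Upsilon ,
\label{ON}
\end{equation}
where $\tilde m$ is the spin projection on the local field and
$\Upsilon$ counts the turns of the field around the trap. They used the
adiabatic and mean-field approximations and compared axially symmetric
states. Within the same approximations, and assuming a unique ground
state, Zhang {\it et al.}\ \cite{Zhang} derived a necessary condition on
the angular momentum at finite bias. Nonadiabatic mean-field ground
states of optically trapped spin-1 gases have been computed numerically
\cite{Bulgakov,Pietila}. For antiferromagnetic interactions they can
break the axial symmetry \cite{Bulgakov}, so uniqueness cannot be taken
for granted. Rigorous work on spinor gases has dealt with the existence
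and qualitative behavior of mean-field minimizers \cite{LLWZ} and with
ground states in the absence of a field texture \cite{SMA,PF}. In this
paper we show that integer spins in a planar field obey a no-node
theorem of their own, which {\em forces} the exact ground state to be a
vortex.

The mechanism is most easily seen for a single atom of spin 1. Take a
spinor of the form
\begin{equation}
\psi_0=\xi_0,\qquad \psi_{\pm1}=(\xi_x\mp i\xi_y)/\sqrt2
\end{equation}
with real $\xi_0,\xi_x,\xi_y$. In imaginary time, the Zeeman energy
$-b_xF_x-b_yF_y$ generates the motion
\begin{equation}
\dot\xi_0=b_x\xi_x+b_y\xi_y,\quad
\dot\xi_x=b_x\xi_0,\quad \dot\xi_y=b_y\xi_0 .
\end{equation}
This is a Lorentz boost. Whatever the direction of the field in the
plane, it preserves the light cone $\xi_0\ge(\xi_x^2+\xi_y^2)^{1/2}$.
The kinetic energy averages $\xi$ over neighboring points and the trap
potential rescales it, so they preserve the cone too. The light cone
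thus takes the place that the positive numbers have for a spinless
particle. The component $\psi_0$ cannot wind, and the turning of the
field has to be taken up by $\psi_{\pm1}$.

We now turn this picture into a proof. Consider $N$ bosons of integer
spin $F\ge1$ in a bounded, connected, open region $\Omega$ of two or
three dimensions, with smooth hard walls. In units $\hbar=2M=1$, and
with ${\bf b}=-g\mu_B{\bf B}$, the Hamiltonian is
\begin{equation}
H=\sum_{i=1}^N\left[-\nabla_i^2-{\bf b}({\bf r}_i)\cdot{\bf F}_i\right]
+U(X).
\label{H}
\end{equation}
Here $X=({\bf r}_1,\dots,{\bf r}_N)$, and $U$ is any bounded, real,
permutation symmetric function. It contains the optical trap and the
interactions, which may have any sign, range, and strength. The field is
continuous up to the walls and may have zeros. We call it {\em planar}
if
\begin{equation}
{\bf b}=b\,(\cos\vartheta,\sin\vartheta,0),\qquad b\ge0,
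\label{planar}
\end{equation}
and {\em noncollinear} if
${\bf b}({\bf a})\times{\bf b}({\bf a}')\ne0$ for two points
${\bf a},{\bf a}'$ in $\Omega$. Examples are the unbiased
Ioffe-Pritchard field ${\bf B}=\lambda(x,-y,0)$ with $\Upsilon=-1$, the
higher linear multipoles, and the field of a straight wire with
$\Upsilon=1$.

We describe the spins by the coherent states that point along the
equator,
\begin{equation}
|\theta\rangle=2^{-F}\sum_{m=-F}^{F}\binom{2F}{F+m}^{1/2}
e^{-im\theta}\,|m\rangle .
\label{coherent}
\end{equation}
They span the spin space. Because $F$ is an integer, they are
$2\pi$-periodic and have nonnegative overlaps,
\begin{equation}
\langle\theta|\theta'\rangle=\cos^{2F}[(\theta-\theta')/2]\ge0 .
\label{overlap}
\end{equation}
We write $|\Theta\rangle=|\theta_1\rangle\cdots|\theta_N\rangle$ and
call $\Psi(X,\Theta)=\langle\Theta|\Psi(X)\rangle$ the {\em amplitude}
of a state $\Psi$. It is a trigonometric polynomial in $\Theta$ and
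determines $\Psi$. Our main result is the following.

\medskip\noindent
(A) {\em In a planar, noncollinear field the ground state of $H$ is
nondegenerate. With a suitable overall phase, its amplitude is strictly
positive for all $X\in\Omega^N$ and all $\Theta$. The largest eigenvalue
of its one-body density matrix is also nondegenerate, and the
corresponding orbital has a strictly positive amplitude.}
\medskip

The proof has four steps. We do not impose Bose symmetry, since it will
come out by itself.

First, we identify an invariant cone. The state $|\theta=0\rangle$ has
$F_x=F$ and is annihilated by $F_y+iF_z$. Rotating these two relations
about the $z$-axis, and using
$\partial_\theta|\theta\rangle=-iF_z|\theta\rangle$, gives
\begin{equation}
{\bf b}\cdot{\bf F}\,|\theta\rangle
=b\left[F\cos(\vartheta-\theta)
+\sin(\vartheta-\theta)\,\partial_\theta\right]|\theta\rangle .
\label{key}
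\end{equation}
Both coefficients are real. Imaginary-time evolution in a planar field,
even a time-dependent one, therefore takes $|\theta\rangle$ into
$e^{\ell(t)}|\theta(t)\rangle$, where
\begin{equation}
\dot\theta=b\sin(\vartheta-\theta),\qquad
\dot\ell=Fb\cos(\vartheta-\theta).
\label{flow}
\end{equation}
Let $C$ be the set of finite sums $\sum c_\alpha|\Theta_\alpha\rangle$
with $c_\alpha\ge0$. This convex cone is closed, because the
$|\Theta\rangle$ form a compact set and all have the same positive
component along $m_1=\dots=m_N=0$. Let $K$ be the closed cone of wave
functions with $\Psi(X)\in C$ for almost all $X$. Its linear span is
dense. By Eq.~(\ref{overlap}), its members have nonnegative amplitudes
and nonnegative mutual overlaps.

The Zeeman evolution preserves $K$ by Eq.~(\ref{flow}). So do $e^{-tU}$
and the heat kernel, which are positive and spin independent. By the
Trotter formula, $e^{-tH}$ preserves $K$. The projector
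$P=\lim_{t\to\infty}e^{-t(H-E)}$ on the lowest level $E$, which has
finite rank, thus obeys
\begin{equation}
PK\subset K .
\label{PK}
\end{equation}

Second, we show that a ground state $\Phi\ne0$ with nonnegative
amplitude has a strictly positive one. We use the Feynman-Kac formula
\cite{Simon} with a time-ordered exponential. For bounded matrix
potentials it follows by summing the Dyson series, and it implies that
$\Phi$ is bounded and continuous. Together with Eq.~(\ref{flow}) it
gives
\begin{equation}
\Phi(X,\Theta)=e^{tE}\,{\mathbb E}\!\left[
e^{\sum_i\ell_i(t)-\int_0^tU\,ds}\,\Phi(X_t,\Theta_t)\right].
\label{FK}
\end{equation}
The expectation is over Brownian paths that start at $X$, and paths that
reach a wall are discarded. Each $\theta_i$ follows Eq.~(\ref{flow}) in
the field seen by atom $i$.

Suppose that the closed set $Z$ of zeros of $\Phi(X,\Theta)$ is not
empty. Every tube around a continuous path in $\Omega^N$ has positive
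probability, and $\Theta_t$ depends continuously on the path. Since the
weights in Eq.~(\ref{FK}) are positive, a point of $Z$ stays in $Z$ when
the atoms are led along {\em any} continuous path. Very fast paths
change $X$ at will and leave $\Theta$ unchanged in the limit. We may
therefore move the atoms instantaneously and let them wait wherever we
like, without leaving $Z$.

Let $\vartheta_0$ and $\vartheta_0'$ be the field angles at ${\bf a}$
and ${\bf a}'$, which differ modulo $\pi$. After a short wait of all
atoms at ${\bf a}'$, no $\theta_i$ equals $\vartheta_0+\pi$. A long wait
at ${\bf a}$ then brings all $\theta_i$ to $\vartheta_0$ in the limit,
and there they remain at rest. Finally we transfer the atoms to
${\bf a}'$ at individually chosen times. This places the $\theta_i$
independently anywhere on the open arc from $\vartheta_0$ to
$\vartheta_0'$. Hence, for every $X$, the trigonometric polynomial
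$\Phi(X,\Theta)$ vanishes on an open set of angles. This gives $\Phi=0$,
a contradiction.

Third, we prove uniqueness. The members of $PK$ span the lowest level
and have real overlaps. Their real span ${\cal G}$ is therefore a
Euclidean space whose dimension equals the degeneracy. By
Eq.~(\ref{PK}), $PK=K\cap{\cal G}$ is a closed convex cone. It is not
all of ${\cal G}$, since its overlaps are nonnegative. If
$\dim{\cal G}\ge2$, it has a boundary point $\Psi\ne0$. A supporting
hyperplane at $\Psi$ has a normal $\Phi\in{\cal G}$, $\Phi\ne0$, with
\begin{equation}
\langle\Psi|\Phi\rangle=0,\qquad
\langle\Xi|\Phi\rangle=\langle P\Xi|\Phi\rangle\ge0
\end{equation}
for all $\Xi\in K$. The second relation says that the amplitude of
$\Phi$ is nonnegative, and hence strictly positive. As $\Psi\in K$, we
get $\langle\Psi|\Phi\rangle>0$, which contradicts the first relation.
The ground state $\Psi$ is thus unique, lies in $K$, and has a strictly
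positive amplitude. Every unitary symmetry of $H$ that preserves $K$
must leave it invariant. This includes the permutations, so $\Psi$ is
bosonic.

Fourth, let $\gamma$ be the one-body density matrix of $\Psi$, and let
$\chi$ be an orbital with nonnegative amplitude. Split off the first
atom by writing
$\Psi({\bf r}',Y)=\sum c_\alpha|\theta_\alpha\rangle|\Theta_\alpha\rangle$,
where $c_\alpha\ge0$ and the angles depend on $({\bf r}',Y)$. Then
\begin{equation}
(\gamma\chi)({\bf r})=\int\! d{\bf r}'dY\sum_\alpha
c_\alpha\,\chi({\bf r}',\theta_\alpha)\,
\langle\Theta_\alpha|\Psi({\bf r},Y)\rangle .
\end{equation}
The last factor is a spinor of the first atom. It lies in the one-atom
cone $C$ by Eq.~(\ref{overlap}), and its amplitude is strictly positive
by the third step. Thus $\gamma$ preserves the one-atom cone $K$.
Moreover, the amplitude of $\gamma\chi$ can have a zero only if all
products $c_\alpha\chi({\bf r}',\theta_\alpha)$ vanish almost
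everywhere, that is, if $\gamma\chi=0$. The projector
$\lim_{n\to\infty}(\gamma/\|\gamma\|)^n$ therefore has both properties
that were used in the third step. This completes the proof of (A).

To see the vortex, we quantize the spin along ${\bf b}$ in the gauge of
Ref.~\cite{ON}, which joins smoothly to a uniform field along $+z$. The
aligned state $\tilde m=F$ is then $e^{iF\vartheta}|\vartheta\rangle$.
By (A), the component of the exact ground state with all spins aligned
is
\begin{equation}
\Psi_F(X)=|\Psi_F(X)|\prod_{i=1}^N e^{-iF\vartheta({\bf r}_i)},
\qquad |\Psi_F|>0 ,
\label{vortex}
\end{equation}
wherever the field is nonzero. If one atom is carried around a loop on
which the field turns $\Upsilon$ times, the phase changes by exactly
$-2\pi F\Upsilon$. The most occupied orbital has the same winding. This
is Eq.~(\ref{ON}) for $\tilde m=F$, with no approximation and no
assumption of symmetry.

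Now let the system be axially symmetric, with $\vartheta=\Upsilon\varphi$
in cylindrical coordinates $(\rho,\varphi,z)$. The sum over the atoms of
\begin{equation}
J=L_z+\Upsilon F_z
\end{equation}
is then conserved (cf.\ \cite{Zhang}). The rotations that it generates
preserve $K$. Hence $\sum_iJ_i\Psi=0$, and the most occupied orbital has
the Zeeman components
\begin{equation}
\psi_m=f_m(\rho,z)\,e^{-im\Upsilon\varphi}.
\label{components}
\end{equation}

In a ring with $\rho\ge R$ and $b\ge b_{\min}>0$, we can also bound the
fraction $\eta$ of atoms that are not aligned. Compare $\Psi$ with the
trial state $|\Psi(X)|\bigotimes_i|\vartheta({\bf r}_i)\rangle$. Taking
the modulus does not raise the kinetic energy. The spin factors add
$F\Upsilon^2/2\rho^2$ per atom, since
$\langle\theta|F_z|\theta\rangle=0$ and
$\langle\theta|F_z^2|\theta\rangle=F/2$. The Zeeman energy drops by at
least $N\eta\,b_{\min}$. The variational principle gives
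\begin{equation}
\eta\le F\Upsilon^2/(2R^2b_{\min})
\label{eta}
\end{equation}
for all $N$ and $U$.

Real atoms also have spin-exchange collisions, and we have yet to show
that the vortex orbital is macroscopically occupied. We treat both
points with the mean-field energy per atom \cite{spinor},
\begin{equation}
{\cal E}[\gamma]={\rm Tr}\,h\gamma+\tfrac12D_0[n]+\tfrac12D_2[{\bf S}].
\label{E}
\end{equation}
Here $h=-\nabla^2+V-{\bf b}\cdot{\bf F}$ with bounded $V$. The density
$n$ and the spin density ${\bf S}$ belong to a one-body density matrix
$\gamma$ of unit trace, and $D_s[f]=\int f\cdot(w_s*f)$. The kernels are
either contact potentials $w_s=c_s\delta({\bf r})$ with $c_s\ge0$, or
continuous, isotropic, positive definite functions. The Gross-Pitaevskii
(GP) functional is the restriction of ${\cal E}$ to
$\gamma=|\psi\rangle\langle\psi|$. For $F=1$ the contact case covers all
repulsive, antiferromagnetic $s$-wave interactions, including those of
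sodium.

\medskip\noindent
(B) {\em In a planar, noncollinear field the GP functional has exactly
one minimizer $\psi$, up to a phase. Its amplitude is strictly positive.
It thus has the winding of Eq.~(\ref{vortex}) and, in an axially
symmetric system, the form (\ref{components}).}
\medskip

Following Seiringer \cite{Seiringer}, we first minimize the convex
functional (\ref{E}) over all $\gamma$. A minimizer exists, because
density matrices of bounded kinetic energy form a compact set in trace
norm and each term is lower semicontinuous. Complex conjugation combined
with $m\to-m$ is an antiunitary symmetry ${\cal T}$ that fixes $F_x$ and
$F_y$ and reverses $F_z$. Averaging over it gives a minimizer $\gamma_0$
whose spin density ${\bf S}_0$ is planar. By the first variation,
$\gamma_0$ is supported in the lowest level $\mu$ of
\begin{equation}
h_{\rm mf}=-\nabla^2+V+w_0*n_0-{\bf b}_{\rm mf}\cdot{\bf F},
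\end{equation}
where ${\bf b}_{\rm mf}={\bf b}-w_2*{\bf S}_0$ is again planar. The mean
fields are continuous up to the walls. In the contact case this holds
because they are square integrable, so that the finitely many orbitals
of $\gamma_0$ lie in $H^2(\Omega)\subset C(\bar\Omega)$. Expanding
around $\gamma_0$, whose energy we call ${\cal E}_0$, yields the
identity
\begin{align}
{\cal E}[\gamma]-{\cal E}_0={}&{\rm Tr}\,(h_{\rm mf}-\mu)\gamma
+\tfrac12D_0[n-n_0]\nonumber\\
&+\tfrac12D_2[{\bf S}-{\bf S}_0].
\label{identity}
\end{align}
All three terms are nonnegative. If the level $\mu$ is nondegenerate,
its eigenfunction $\psi$ is therefore the only GP minimizer. In view of
(A) with $N=1$, it remains to show that ${\bf b}_{\rm mf}$ is
noncollinear.

Suppose instead that ${\bf b}_{\rm mf}=\zeta({\bf r})\,{\bf e}_x$ for
some choice of the $x$-axis. If $\zeta\equiv0$, all lowest states share
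one spatial function $\chi>0$. Then ${\bf S}_0$ has a fixed axis, and so
does ${\bf b}=w_2*{\bf S}_0$, contrary to assumption. If
$\zeta\not\equiv0$, we label the lowest states by the eigenvalue $m$ of
$F_x$. Assume that one of them, with spatial function $\chi>0$, has
$|m|<F$. Replacing $m$ by $m\pm1$ changes its energy by
$\mp\int\zeta\chi^2$. This must vanish, so both replacements are lowest
states too. Subtracting the eigenvalue equations gives $\zeta\chi=0$,
which is impossible. Only $m=\pm F$ can thus occur. As $F\ge1$, the
operator $F_y$ has no matrix elements among these states. Hence
$S_{0y}=0$ and $b_y=0$, again contrary to assumption. This proves (B).
In particular, the antiferromagnetic symmetry breaking of
Ref.~\cite{Bulgakov} requires a nonzero bias in our setting.

For continuous kernels the same construction controls the many-body
problem
\begin{equation}
H_N=\sum_ih_i+\frac1N\sum_{i<j}
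\left[w_0({\bf r}_{ij})+w_2({\bf r}_{ij})\,{\bf F}_i\cdot{\bf F}_j\right].
\end{equation}
We use Onsager's inequality \cite{Onsager}. For each Cartesian direction
$\nu$ the operators $F_{i\nu}$ commute, so that
$D_2[\sum_iF_{i\nu}\delta({\bf r}-{\bf r}_i)-NS_{0\nu}]\ge0$. Adding
these inequalities and their analog for the density gives
\begin{equation}
H_N\ge N{\cal E}_0+\sum_i(h_{{\rm mf},i}-\mu)-\Lambda ,
\end{equation}
with $\Lambda=[w_0(0)+F(F+1)w_2(0)]/2$. The product state
$\psi^{\otimes N}$ has an energy of at most $N{\cal E}_0$. In every
ground state of $H_N$, the mean number $N_\psi$ of atoms in the vortex
orbital therefore obeys
\begin{equation}
N-N_\psi\le\Lambda/\Delta ,
\label{BEC}
\end{equation}
where $\Delta>0$ is the gap of $h_{\rm mf}$. The right side does not
depend on $N$, so the condensation is complete as $N\to\infty$.

We next allow for a bias field, which destroys the cone used so far. Let
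the system be axially symmetric, let $\Omega$ be a ring with
$\rho\ge R>0$, and let
\begin{equation}
{\bf b}=(b\cos\Upsilon\varphi,\;b\sin\Upsilon\varphi,\;b_z),
\label{bias}
\end{equation}
where $b$ and $b_z$ depend on $\rho$ and $z$. This includes the
three-dimensional quadrupole field. Nonadiabatic effects will enter
through the energy
\begin{equation}
\epsilon(\rho)=(4F-1)\,\Upsilon^2/\rho^2 .
\end{equation}

Spin exchange will enter through a bound $b_{\rm ex}$ on
$|w_2*{\bf S}_0|$. For spin-independent forces of any strength,
$b_{\rm ex}=0$. For continuous kernels we may take $b_{\rm ex}=Fw_2(0)$.
For contact forces with $c_0>0$ we may take
\begin{equation}
b_{\rm ex}=2F\,\frac{c_2}{c_0}\,({\cal E}_{\rm tr}-V_*),\quad
V_*=\inf(V-F|{\bf b}|),
\label{bex}
\end{equation}
where ${\cal E}_{\rm tr}$ is the GP energy of any trial state. Indeed,
the eigenvalue equation of $h_{\rm mf}$ implies
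$\nabla^2n_0\ge2(V_*+c_0n_0-\mu)n_0$, so that $c_0n_0\le\mu-V_*$ by the
maximum principle. Equation (\ref{bex}) then follows from
$|{\bf S}_0|\le Fn_0$ and
$\mu=2{\cal E}_0-{\rm Tr}\,h\gamma_0\le2{\cal E}_{\rm tr}-V_*$.

We assume $b>b_{\rm ex}$ on $\bar\Omega$. Let $\kappa_+$ and $\kappa_-$
be the largest and smallest values on $\bar\Omega$ of
\begin{equation}
\frac{b_z+s}{b+s'},\qquad
|s|\le\epsilon+b_{\rm ex},\quad |s'|\le b_{\rm ex},
\label{kappa}
\end{equation}
and put $\sigma_\pm=\kappa_\pm/(1+\kappa_\pm^2)^{1/2}$.

\medskip\noindent
(C) {\em If an integer $k$ satisfies both inequalities}
\begin{equation}
|F\Upsilon\sigma_\pm-k|<\tfrac12 ,
\label{criterion}
\end{equation}
{\em then the GP minimizer is unique up to a phase, and $J\psi=k\psi$.
For continuous kernels, Eq.~(\ref{BEC}) holds as well.}
\medskip

We now average $\gamma_0$ over the rotations generated by $J$ and over
the reflection $\varphi\to-\varphi$ combined with complex conjugation.
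Then ${\bf b}_{\rm mf}$ has the form (\ref{bias}), with $b$ and $b_z$
shifted by at most $b_{\rm ex}$. For the rest of the proof, $V$, $b$,
and $b_z$ include the mean fields. By Eq.~(\ref{kappa}),
\begin{equation}
b>0,\qquad \kappa_-b+\epsilon\le b_z\le\kappa_+b-\epsilon .
\label{window}
\end{equation}
In view of Eq.~(\ref{identity}), it suffices to show that the lowest
level of $h_{\rm mf}$ is nondegenerate and has $J=k$. On the states
$\psi_m=f_m(\rho,z)e^{i(j-m\Upsilon)\varphi}$, which have $J=j$, this
operator acts as
\begin{equation}
h^{(j)}=-\nabla^2+V+\frac{(j-\Upsilon F_z)^2}{\rho^2}-bF_x-b_zF_z .
\end{equation}
The couplings between neighboring $m$ are negative. By the usual
Perron-Frobenius theorem, each $h^{(j)}$ has a unique ground state, with
$f_m>0$ and energy $E_j$. We claim that for $|j|\le F|\Upsilon|$ its
local polarization obeys
\begin{equation}
F\sigma_-\le\frac{\sum_m m f_m^2}{\sum_m f_m^2}\le F\sigma_+
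\label{tilt}
\end{equation}
at every point of the ring.

To prove the upper bound, we compare with a tilted coherent state.
Choose $\tau>0$ with $\tau-\tau^{-1}=2\kappa_+$ and write
\begin{equation}
f_m=v_mu_m,\qquad v_m=\binom{2F}{F+m}^{1/2}\tau^m .
\end{equation}
The mean of $m$ with the binomial weights $v_m^2$ is
$F(\tau^2-1)/(\tau^2+1)=F\sigma_+$. The imaginary-time equation
$\dot f=-h^{(j)}f$ becomes
\begin{equation}
\dot u_m=(\nabla^2-V-q_m)u_m+p_m^+u_{m+1}+p_m^-u_{m-1},
\label{u}
\end{equation}
where $p_m^\pm=b\,\tau^{\pm1}(F\mp m)/2$ and
$q_m=(j-m\Upsilon)^2/\rho^2-mb_z$. For the differences
$d_m=u_m-u_{m+1}$ with $-F\le m<F$, subtraction gives
\begin{align}
\dot d_m={}&\Big(\nabla^2-V-q_m-\frac{b}{2\tau}\Big)d_m
+p_{m+1}^+d_{m+1}\nonumber\\
&+p_m^-d_{m-1}+(q_{m+1}-q_m+\kappa_+b)\,u_{m+1}.
\label{d}
\end{align}
The system closes because $p_F^+=p_{-F}^-=0$. For $|j|\le F|\Upsilon|$
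we have
\begin{equation}
q_{m+1}-q_m=\frac{(2m+1)\Upsilon^2-2j\Upsilon}{\rho^2}-b_z
\ge-\epsilon-b_z .
\end{equation}
By Eq.~(\ref{window}), all couplings between different functions in
Eqs.~(\ref{u}) and (\ref{d}) are then nonnegative. The Trotter formula
shows that $u_m\ge0$ and $d_m\ge0$ persist in time.

We start with all $u_m$ equal to one positive function and let
$t\to\infty$, which projects on the ground state of $h^{(j)}$. Its $u_m$
are thus nonincreasing in $m$. By Chebyshev's sum inequality,
multiplying the weights $v_m^2$ by $u_m^2$ cannot raise the mean of $m$.
This is the upper bound in Eq.~(\ref{tilt}). The lower bound follows by
reversing the signs of $m$, $j$, and $b_z$.

Finally, we use the ground state of sector $j$ as a trial state in the
neighboring sectors:
\begin{equation}
E_j-E_{j\mp1}\ge
\left\langle\frac{\pm2(j-\Upsilon F_z)-1}{\rho^2}\right\rangle_{\!j}.
\end{equation}
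Take the upper sign for $j>k$ and the lower sign for $j<k$. For
$|j|\le F|\Upsilon|$ the right side is positive by
Eqs.~(\ref{criterion}) and (\ref{tilt}). For $|j|>F|\Upsilon|$ it is
positive because $|F_z|\le F$ and $|k|\le F|\Upsilon|$. Hence $E_j$ has
a strict minimum at $j=k$, which proves (C).

For a narrow ring with $\epsilon,b_{\rm ex}\ll b$, both $\sigma_\pm$
approach $\cos\beta=b_z/|{\bf b}|$. The plateaus (\ref{criterion}) then
fill the whole bias axis, apart from shrinking intervals around the
points where $F\Upsilon\cos\beta$ is a half-integer. The constant
$\frac12$ is therefore optimal.

As an example we take sodium ($F=1$, $g=-\frac12$) in an Ioffe-Pritchard
field with uniform bias $B_0$. The condition for the vortex $k=0$ reads
\begin{equation}
|b_z|+3/R^2+b_{\rm ex}<[b(R)-b_{\rm ex}]/\sqrt3 .
\end{equation}
We use the gradient $\lambda=223$~G/cm of Ref.~\cite{ON} and an inner
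wall at $R=4\,\mu$m. In frequency units, $b(R)\approx62.4$~kHz and
$3/R^2\approx41$~Hz. For $c_2/c_0\le0.04$ and
${\cal E}_{\rm tr}-V_*\le5$~kHz, the vortex is then the unique GP ground
state for all $|B_0|\le50$~mG. At zero bias and with spin-independent
forces, Eq.~(\ref{eta}) gives $\eta<1.2\times10^{-4}$.

So far we have dealt with the true ground state, which consists mainly
of strong-field seekers and is held optically. The weak-field seekers of
Ref.~\cite{ON} are metastable and have a ground state only within the
adiabatic model. That model is easily settled in a ring, for any
$\tilde m$. In the gauge
$e^{-i\vartheta F_z}e^{-i\beta F_y}|\tilde m\rangle$ the vector
potential is $\tilde m\cos\beta\,\nabla\vartheta$. It vanishes at zero
bias, so the ordinary no-node theorem gives Eq.~(\ref{ON}) for every
$N$. With a bias, the centrifugal term in sector $j$ is
$(j-\tilde m\Upsilon\cos\beta)^2/\rho^2$. If
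$|\tilde m\Upsilon\cos\beta-k|<\frac12$ throughout the ring, this term
is smallest for $j=k$ at every point. The scalar version of
Eq.~(\ref{identity}) then shows that the GP minimizer is unique for any
repulsion, with ${\cal L}_z=k-\tilde m\Upsilon$. This is a sufficient
counterpart of the necessary condition of Ref.~\cite{Zhang}. For the
field of Ref.~\cite{ON} it guarantees the vortex whenever
$|B_0|<\lambda R/\sqrt3$.

Since $J$ is conserved, the predicted value $k$ can be read out by
established methods.
\begin{itemize}
\item
Switch off the field suddenly and separate the Zeeman components along
$z$ \cite{Leanhardt,Zhang}. Component $m$ of the condensate has the
winding number $k-m\Upsilon$.
\item
Alternatively, polarize the gas by raising the bias \cite{ON}. Any
axially symmetric process that brings all atoms into the state $m$
leaves the orbital angular momentum $k-m\Upsilon$ per atom. The
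zero-bias vortex, whose components circulate in opposite directions, is
thereby converted into a mass current.
\end{itemize}

In conclusion, we have shown that the Berry's phase vortex is an exact
property of interacting bosons in a planar magnetic field, and we have
located the plateaus of angular momentum that a bias field produces in a
ring. Two of the hypotheses cannot be dropped. For half-integer $F$ and
odd $\Upsilon$, the eigenvalues of $J$ are half-integers and are
reversed by ${\cal T}$, so even a single atom has a degenerate ground
state. For ferromagnetic contact forces, $-c_0/F^2<c_2<0$, statement (B)
fails in weak, axially symmetric fields. As ${\bf b}\to0$, the
minimizers then accumulate at states with a constant coherent spinor
\cite{SMA}, and none of these has $J=0$ when $\Upsilon\ne0$. Our results
are restricted to zero temperature. We have not extended (A) to
spin-dependent forces, nor Eq.~(\ref{BEC}) to the dilute limit of
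short-range potentials.

Several of our tools have a history of their own. Perron-Frobenius
theory for general cones goes back to Krein and Rutman \cite{KR}, and
invariant cones in representations of noncompact groups are classical
\cite{Vinberg}. Cones of positive matrices have been used to prove
uniqueness in Hubbard models \cite{Lieb}, and Lorentz-type groups
underlie a sign-free Monte Carlo method for fermions \cite{Wang}. The
ordering of the $u_m$ is modeled on the monotone likelihood ratios of
birth-and-death processes \cite{Karlin}. To our knowledge, the no-node
theorem (A) for noncollinear fields, its nonlinear version (B), and the
nonadiabatic criterion (C) are new.

\end{document}
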